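\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GF}{\mathcal{G_F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SF}{\mathcal{S_F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\NF}{\mathcal{N_F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HF}{\mathcal{H_F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that realization graphs have\\ a Hamilton path from every vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{realization graph} of a degree sequence has the labeled graphs with these degrees as its vertices and the $2$-switches between them as its edges.
Hlad\'ik and Fink (2026) proved that every vertex of a realization graph is the start of a Hamilton path.
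We give a short, self-contained proof of their theorem.
It keeps their induction, but needs no alternating tours and no classification of the shifted families that fail to be Hamilton-connected.
The only fact about degrees that it uses is a one-line identity comparing the neighborhoods of two vertices.
\end{abstract}

\section{Introduction}

Let $V$ be a finite set and let $d=(d_v)_{v\in V}$ be a vector of non-negative integers.
A \emph{realization} of $d$ is a simple graph on $V$ in which each vertex $v$ has degree $d_v$.
We identify a realization with its edge set $E$ and write $N_E(v)$ for the neighborhood of $v$.
The set of all realizations is denoted by $\cG(d)$, and $d$ is a \emph{degree sequence} if $\cG(d)\neq\emptyset$.

A \emph{$2$-switch} takes four distinct vertices $u,v,w,x$ such that $uv,wx$ are edges and $ux,vw$ are not, and trades the first two pairs for the last two.
No degree changes.
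The \emph{realization graph} $\GF(d)$ is the graph on $\cG(d)$ whose edges join realizations that are one $2$-switch apart.

The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}[Hlad\'ik and Fink~\cite{HF26}]\label{thm:main}
If $d$ is a degree sequence and $S\in\cG(d)$, then $\GF(d)$ has a Hamilton path that starts at $S$.
\end{theorem}

The connectivity of $\GF(d)$ goes back to Fulkerson, Hoffman, and McAndrew~\cite{FHM65}.
Hamiltonicity was established by Arikati and Peled~\cite{AP99} for sequences of majorization gap~$1$ and by Barrus~\cite{Ba16} for triangle-free realization graphs.
The general question appears in~\cite{Ba16} and in M\"utze's survey~\cite{Mu23}.

We know of two earlier proofs of Theorem~\ref{thm:main}.
The proof of Hlad\'ik and Fink (we always refer to the revised version of~\cite{HF26}) determines exactly which pairs of sets in a shifted family are joined by a Hamilton path.
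It then avoids the exceptional families, called hooks, by studying alternating tours and the degrees that a hook forces.
Baggett~\cite{Bag26}, who suggested that classification, uses it in a much longer argument for a stronger result: $\GF(d)$ is Hamilton-laceable if it is bipartite and Hamilton-connected otherwise.
We do not reprove this stronger result.

Theorem~\ref{thm:main} also applies to matrices.
The \emph{interchange graph} $\mathcal{A}_{\mathcal F}(R,C)$ consists of the $(0,1)$-matrices with row sums $R$ and column sums $C$, where an edge corresponds to exchanging the $2\times2$ submatrices
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Brualdi~\cite{Br80} asked about its Hamiltonicity, and Baggett and Yan~\cite{BY26} proved that it is Hamilton-laceable or Hamilton-connected.

Every nonempty interchange graph is a realization graph~\cite{AP99}.
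To see this, regard a matrix as a bipartite graph between its rows $X$ and its columns $Y$, add all edges inside $Y$, and let $d$ be the resulting degree sequence.
The value of $\sum_{v\in Y}d_v-\sum_{v\in X}d_v$ is $|Y|(|Y|-1)$, which forces $Y$ to be a clique and $X$ to be independent in every realization.
So realizations correspond to matrices, and $2$-switches to interchanges.
As noted in~\cite{HF26}, Theorem~\ref{thm:main} therefore has the following consequence.

\begin{theorem}[\cite{BY26,HF26}]
Every matrix of an interchange graph is the start of a Hamilton path.
\end{theorem}

\subsection{Overview of the proof}

The outer induction is that of Hlad\'ik and Fink.
We group the realizations by the neighborhood of a \emph{pivot} vertex $\mu$.
Each group is a realization graph on one vertex fewer, and the possible neighborhoods form a shifted family.
We follow a Hamilton path through this family and traverse each group by induction.
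To pass to the next group by replacing a neighbor $b$ of $\mu$ with $a$, we must stop at a realization in which some vertex is adjacent to $a$ but not to $b$.
This requirement on the last realization is therefore added to the induction (Lemma~\ref{lem:path}), as it is in~\cite{HF26}.

The simplification lies in the two steps that make up most of~\cite{HF26}.

First, we join two $k$-sets of a shifted family by a Hamilton path only when they differ somewhere other than at the $k$-th and $(k+1)$-st elements of the ground set (Lemma~\ref{lem:shifted}).
This is a special case of the classification in~\cite{Bag26,HF26}, and we use the same splitting at one element as~\cite{HF26}.
The special case, however, supports its own induction and has no exceptions, so hooks never arise.

Second, we choose the pivot by a new argument (Lemma~\ref{lem:pivot}).
Either some vertex has two admissible final neighborhoods that differ in the above sense, or a single $2$-switch shows that the neighborhoods of a suitable vertex are pairwise adjacent.
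In both situations the required path is immediate.

All the facts we use are proved below.

\section{Hamilton paths in shifted families}

We abbreviate $A\cup\set{x}$ and $A\setminus\set{x}$ to $A+x$ and $A-x$, and we write $[n]=\set{1,\ldots,n}$.
Let $\cS$ be a family of $k$-element subsets of a finite linearly ordered set $U$.
Its \emph{flip graph} $\SF$ joins $A,B\in\cS$ when $|A\triangle B|=2$.
The family is \emph{shifted} if $A-y+x\in\cS$ whenever $A\in\cS$, $y\in A$, $x\notin A$, and $x<y$.

For $J\subseteq U$, to \emph{compress $A$ outside $J$} is to keep $A\cap J$ and replace $A\setminus J$ by the first $|A\setminus J|$ elements of $U\setminus J$.
This can be done by repeatedly replacing an element with a smaller one, so shifted families are closed under compression.
For example, let $U=[n]$ and $1\le i\le k\le j\le n$.
A set missing $i$ compresses outside $\set{i}$ to $[k+1]-i$, and a set containing $j$ compresses outside $\set{j}$ to $[k-1]+j$.

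The \emph{middle elements} are the $k$-th and $(k+1)$-st elements of $U$, where these exist.
Two sets of $\cS$ are \emph{close} if they agree outside the middle elements, and \emph{distant} otherwise.
Closeness is an equivalence relation, and each class is a single set or a pair of adjacent sets.

\begin{lemma}\label{lem:shifted}
Let $\cS$ be a shifted family.
\begin{itemize}
\item[\textup{(a)}] Any two distant sets of $\cS$ are the ends of a Hamilton path of $\SF$.
\item[\textup{(b)}] Every set of $\cS$ is the start of a Hamilton path of $\SF$.
\end{itemize}
\end{lemma}

\begin{proof}
We take $U=[n]$ and use induction on $n$, the case $n=0$ being trivial.
Part (b) follows from (a), because if no set is distant from a given one, then $\SF$ is a single vertex or a single edge.

To prove (a), let $A$ and $B$ differ at an element $i\notin\set{k,k+1}$.
Complementing all sets and reversing the order of $U$ preserves shiftedness, adjacency, and the middle elements, so we may assume $i<k$.
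By symmetry, let $i\notin A$ and $i\in B$.

Let $\cS^-$ and $\cS^+$ consist of the sets of $\cS$ that avoid and contain $i$, respectively.
Then $\cS^-$ is a shifted family on $[n]-i$.
After deleting $i$ from its sets, so is $\cS^+$, and its middle elements are still $k$ and $k+1$.
By (b), the flip graph of $\cS^-$ has a Hamilton path from $A$ to some set $C$.
It suffices to find a neighbor $C'\in\cS^+$ of $C$ such that the flip graph of $\cS^+$ has a Hamilton path from $C'$ to $B$.

The set $C$ has at least $k-i+1\ge2$ elements $j>i$, and each of them gives a neighbor $C-j+i\in\cS^+$.
If one of these neighbors is distant from $B$, we are done by induction.
Otherwise they are all close to $B$, and hence to each other, so the only such elements $j$ are $k$ and $k+1$.
Thus $i=k-1$ and $C=[k+1]-i$.
The two neighbors are $[k]$ and $[k+1]-k$, and $B$ is one of them.

If every set of $\cS^+$ contains $[k-1]$, then the flip graph of $\cS^+$ is complete, and we let $C'$ be the neighbor other than $B$.
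If some set of $\cS^+$ misses an element $h<k-1$, then compression gives $C'=[k+1]-h\in\cS^+$.
This set is adjacent to $C$ and distant from $B$, so induction applies again.
\end{proof}

\section{Neighborhoods of a vertex}

Fix a degree sequence $d$ and order $V$ by non-increasing degree, breaking ties arbitrarily.
For a realization $E$ and distinct vertices $a,b$, let
\[
P_E(a,b)=\set{z\in V\setminus\set{a,b};\ za\in E,\ zb\notin E}.
\]
Common neighbors and a possible edge $ab$ contribute equally to $d_a$ and $d_b$, so
\begin{equation}\label{eq:count}
|P_E(a,b)|-|P_E(b,a)|=d_a-d_b .
\end{equation}
If $z\in P_E(a,b)$ and $z'\in P_E(b,a)$, then replacing $za,z'b$ by $zb,z'a$ is a $2$-switch.
It moves each of $z,z'$ into the other set, and we say that it \emph{exchanges} $z$ and $z'$.
We call $E$ \emph{$(a,b)$-good} if $P_E(a,b)\neq\emptyset$.

For $\mu\in V$, let $\cN(d,\mu)=\set{N_E(\mu);\ E\in\cG(d)}$.
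This is a family of $d_\mu$-element subsets of the ordered set $V-\mu$, and $\NF(d,\mu)$ denotes its flip graph.
For $A\in\cN(d,\mu)$, let $\cH(d,\mu,A)$ be the set of realizations $E$ with $N_E(\mu)=A$, and let $\HF(d,\mu,A)$ be the subgraph of $\GF(d)$ that it induces.

Part (a) of the next lemma is the exchange argument of Havel~\cite{Ha55} and Hakimi~\cite{Ha62}.
Part (b) is proved in~\cite{HF26} with alternating tours, but it follows directly from (a).

\begin{lemma}\label{lem:exchange}
Let $A\in\cN(d,\mu)$, $y\in A$, and $x\in V\setminus(A+\mu)$.
\begin{itemize}
\item[\textup{(a)}] If $d_x\ge d_y$, then every realization in $\cH(d,\mu,A)$ has a $2$-switch that replaces $\mu y,zx$ by $\mu x,zy$ for some vertex $z$.
In particular, $\cN(d,\mu)$ is shifted.
\item[\textup{(b)}] If $A-y+x\in\cN(d,\mu)$, then some realization in $\cH(d,\mu,A)$ is $(x,y)$-good.
\end{itemize}
\end{lemma}

\begin{proof}
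(a) Let $E\in\cH(d,\mu,A)$.
Since $\mu\in P_E(y,x)$, equation~\eqref{eq:count} gives a vertex $z\in P_E(x,y)$.
Exchange $z$ and $\mu$.

(b) We have $d_x\ge d_y$ or $d_y\ge d_x$, so (a) applies to $A$ or, with $x$ and $y$ interchanged, to $A-y+x$.
Either way, there is a $2$-switch between some $E\in\cH(d,\mu,A)$ and a realization in $\cH(d,\mu,A-y+x)$.
It removes $\mu y,zx$ from $E$ and adds $\mu x,zy$, so $z\in P_E(x,y)$.
\end{proof}

\section{Finding a pivot}

In this section, $a$ and $b$ are two fixed distinct vertices, and \emph{good} means $(a,b)$-good.
For $\mu\notin\set{a,b}$, a set $A\in\cN(d,\mu)$ is \emph{good} if $\cH(d,\mu,A)$ contains a good realization.

\begin{lemma}\label{lem:pivot}
Suppose that $d_a\le d_b$ and that $d$ has a good realization.
Then there is a vertex $\mu\notin\set{a,b}$ such that, from every set of $\cN(d,\mu)$, some Hamilton path of $\NF(d,\mu)$ leads to a good set.
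\end{lemma}

\begin{proof}
If some family $\cN(d,\mu)$ with $\mu\notin\set{a,b}$ contains two distant good sets, then each of its sets is distant from one of the two, and Lemma~\ref{lem:shifted}(a) gives the path.
So assume that in each of these families all good sets are close.
Let $Z$ be the set of vertices that precede both $a$ and $b$.
We first show that
\begin{equation}\label{eq:rigid}
N_E(x)\setminus\set{a,b}=Z-x
\qquad\text{whenever $E$ is good and } x\in P_E(a,b)\cup P_E(b,a).
\end{equation}

Put $K=N_E(x)\setminus\set{a,b}$.
By~\eqref{eq:count} and $d_a\le d_b$, both $P_E(a,b)$ and $P_E(b,a)$ are nonempty.
Exchanging $x$ with a vertex of the other set gives another good realization, so both $K+a$ and $K+b$ are good sets of $\cN(d,x)$.
They are close, which means that $a$ and $b$ are the middle elements of $V-x$.
Hence $Z-x$ consists of the first $d_x-1$ elements of $V-x$, and $K+a$ compresses outside $\set{a,b}$ to $(Z-x)+a\in\cN(d,x)$.
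This set is good because it contains $a$ but not $b$.
It is therefore close to $K+a$, which proves~\eqref{eq:rigid}.

Now let $\mu$ be any vertex that is adjacent to $a$ but not to $b$ in some realization, with $\mu\notin\set{a,b}$.
By the previous paragraph, $a$ and $b$ are the middle elements of $V-\mu$, and $\cN(d,\mu)$ has exactly two good sets, namely $(Z-\mu)+a$ and $(Z-\mu)+b$.
We show that $\NF(d,\mu)$ is complete.
This finishes the proof, since from any set we can then end at a good set different from it.

\medskip
\textbf{Case 1: $\mu\notin Z$.}
Since $|Z|=d_\mu-1$, it is enough to show that every set of $\cN(d,\mu)$ contains $Z$.
Suppose that one misses $i\in Z$.
Compression gives a realization $F$ with $N_F(\mu)=(Z-i)+a+b$, and $F$ is not good.
As $d_i\ge d_b$, Lemma~\ref{lem:exchange}(a) lets us replace $\mu b,zi$ by $\mu i,zb$ for some $z$.
Call the result $E$.

We have $\mu\in P_E(a,b)$, whereas $P_F(a,b)=\emptyset$.
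So $E$ is good, and by~\eqref{eq:count} there is a vertex $x\in P_E(b,a)\setminus P_F(b,a)$.
The switch changed the neighborhood of $x$, and $x\notin\set{a,b,\mu}$, so $x\in\set{z,i}$.
But in $E$, the vertex $z$ is not adjacent to $i\in Z$, and the vertex $i$ is adjacent to $\mu\notin Z+a+b$.
Both possibilities contradict~\eqref{eq:rigid}.

\medskip
\textbf{Case 2: $\mu\in Z$.}
It is enough to show that every set of $\cN(d,\mu)$ lies in $(Z-\mu)+a+b$, which has $d_\mu+1$ elements.
Suppose that one contains a vertex $j\notin Z+a+b$; this vertex comes after $a$ and $b$.
Compression gives a realization $F$ with $N_F(\mu)=(Z-\mu)+j$, and $F$ is not good.
As $d_a\ge d_j$, we can replace $\mu j,za$ by $\mu a,zj$ for some $z$.
Call the result $E$.

Again $\mu\in P_E(a,b)$, so as in Case~1 one of $z,j$ belongs to $P_E(b,a)$.
But in $E$, the vertex $z$ is adjacent to $j\notin Z+a+b$, and the vertex $j$ is not adjacent to $\mu\in Z$.
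Both possibilities contradict~\eqref{eq:rigid}.
\end{proof}

\section{Hamilton paths in realization graphs}

We now prove Theorem~\ref{thm:main} together with the condition on the last realization that the induction needs.

\begin{lemma}\label{lem:path}
Let $d$ be a degree sequence on $V$, let $S\in\cG(d)$, and let $a,b\in V$ be distinct.
Then $\GF(d)$ has a Hamilton path starting at $S$.
If $d$ has an $(a,b)$-good realization, then the path can be chosen to end at one.
\end{lemma}

\begin{proof}
We use induction on $|V|$.
For $|V|=2$ the realization is unique, so let $|V|\ge3$.

We first choose a pivot $\mu\notin\set{a,b}$ and a Hamilton path $A_1,\ldots,A_l$ of $\NF(d,\mu)$ with $A_1=N_S(\mu)$, in such a way that $\cH(d,\mu,A_l)$ contains an $(a,b)$-good realization if $\cG(d)$ does.
If $d_a\le d_b$ and such a realization exists, this is Lemma~\ref{lem:pivot}.
Otherwise, either no realization is $(a,b)$-good or, by~\eqref{eq:count}, all of them are.
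Then any $\mu\notin\set{a,b}$ and any path from Lemma~\ref{lem:shifted}(b) will do.

Deleting $\mu$ identifies $\HF(d,\mu,A_i)$ with the realization graph of the degree sequence on $V-\mu$ in which the degrees of the vertices of $A_i$ are lowered by one.
So the induction hypothesis applies to each of these subgraphs.
We traverse them in order, starting at $S_1=S$.

Let $i<l$, suppose that we have reached $S_i\in\cH(d,\mu,A_i)$, and write $A_{i+1}=A_i-y+x$.
By Lemma~\ref{lem:exchange}(b), some realization in $\cH(d,\mu,A_i)$ is $(x,y)$-good.
It stays so after deleting $\mu$, because $\mu$ is not adjacent to $x$.
By induction, $\HF(d,\mu,A_i)$ has a Hamilton path from $S_i$ to a realization $T_i$ with a vertex $z\in P_{T_i}(x,y)$.
Since $\mu\in P_{T_i}(y,x)$, we can exchange $z$ and $\mu$.
This $2$-switch leads from $T_i$ to a realization $S_{i+1}\in\cH(d,\mu,A_{i+1})$.

Finally, we traverse $\HF(d,\mu,A_l)$ from $S_l$, applying the induction hypothesis to the pair $(a,b)$.
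If $A_l$ contains $a$ but not $b$, then all realizations in $\cH(d,\mu,A_l)$ are $(a,b)$-good.
Otherwise, deleting $\mu$ does not affect which of them are $(a,b)$-good.
In both cases the traversal ends at an $(a,b)$-good realization if $\cH(d,\mu,A_l)$ contains one.
The sets $\cH(d,\mu,A_i)$ partition $\cG(d)$, so the $l$ paths and the $2$-switches between them form the required Hamilton path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $|V|\le1$, then $S$ is the only realization.
Otherwise, apply Lemma~\ref{lem:path} with any two distinct vertices $a$ and $b$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AP99}
S.~R. Arikati and U.~N. Peled.
The realization graph of a degree sequence with majorization gap 1 is Hamiltonian.
\emph{Linear Algebra Appl.}, 290:213--235, 1999.

\bibitem{Bag26}
J.~S. Baggett.
Maximal Hamiltonicity of realization graphs of degree sequences.
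arXiv:2609.08007, 2026.

\bibitem{BY26}
J.~S. Baggett and H.~Yan.
Interchange graphs of $(0,1)$-matrices are maximally Hamiltonian.
arXiv:2607.13165, 2026.

\bibitem{Ba16}
M.~D. Barrus.
On realization graphs of degree sequences.
\emph{Discrete Math.}, 339(8):2146--2152, 2016.

\bibitem{Br80}
R.~A. Brualdi.
Matrices of zeros and ones with fixed row and column sum vectors.
\emph{Linear Algebra Appl.}, 33:159--231, 1980.

\bibitem{FHM65}
D.~R. Fulkerson, A.~J. Hoffman, and M.~H. McAndrew.
Some properties of graphs with multiple edges.
\emph{Canad. J. Math.}, 17:166--177, 1965.

\bibitem{Ha62}
S.~L. Hakimi.
On realizability of a set of integers as degrees of the vertices of a linear graph.~I.
\emph{J. Soc. Indust. Appl. Math.}, 10:496--506, 1962.

\bibitem{Ha55}
V.~Havel.
A remark on the existence of finite graphs (in Czech).
\emph{\v{C}asopis P\v{e}st. Mat.}, 80:477--480, 1955.

\bibitem{HF26}
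P.~Hlad\'ik and J.~Fink.
The realization graph of every degree sequence has a Hamilton path.
arXiv:2607.18146, revised version, 2026.

\bibitem{Mu23}
T.~M\"utze.
Combinatorial Gray codes---an updated survey.
\emph{Electron. J. Combin.}, Dynamic Survey DS26, 2023.

\end{thebibliography}

\end{document}
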